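\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}
\title{LINEAR POWER CORRECTIONS TO ISOLATED\\ DIPHOTON PRODUCTION AT NNLO}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the cutoff error of $q_T$ subtraction for photon pairs with smooth-cone or hybrid isolation. At next-to-next-to-leading order (NNLO) this error is of order $r\ln^3r$, where $r$ is the cutoff on $q_T/M_{\gamma\gamma}$. We compute in closed form the whole term linear in $r$ at NLO, and all of its logarithms at NNLO, in every partonic channel and differentially in the Born kinematics. With these terms included, two values of the cutoff give the NNLO cross section with an error of order $r^{5/3}$. We show that this fractional power is really present. Under a stated factorization assumption we also obtain the two leading logarithms at N$^3$LO.
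\end{abstract}

\section{Introduction}

Photon pairs are measured at the LHC as a test of QCD and as the continuum under the $H\to\gamma\gamma$ peak. The first NNLO predictions \cite{Catani:2011qz,Cieri} combined $q_T$ subtraction \cite{CG} with the smooth cone of Frixione \cite{Frixione}. The calculation has since been repeated with other methods \cite{otherNNLO} and extended to realistic isolation \cite{realistic}. Czakon, Eschment, Generet and Poncelet \cite{N3LO} have now reached N$^3$LO, again with the $q_T$ method, since no local subtraction scheme is available for this process at that order.

In practice the method needs a cutoff $q_T>rM$, where $M$ is the diphoton mass, and for photons the limit $r\to0$ is approached slowly. Ref.~\cite{N3LO} uses $r=3.2\times10^{-4}$ and still finds a cutoff error of $0.3$~pb at NNLO. It assigns twice this value to its N$^3$LO result of $31.2$~pb, which is as much as the scale uncertainty.

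Three effects are linear in $r$. The first is the recoil of the photons against their cuts, which can be included at any order \cite{recoil}. The second is the veto of soft gluons in the isolation cone, analysed at NLO by Ebert and Tackmann \cite{ET}. The third is the emission of a soft quark, identified by Becher and Neumann \cite{BN}, who derived its scaling at NLO. Campbell, Neumann and Vita \cite{CNV} capture part of the isolation effects numerically at NNLO. To our knowledge, neither the complete NLO soft-quark term nor any NNLO coefficient of the last two effects has been computed.

Here we determine these two effects through NNLO, up to a single non-logarithmic term that cancels between two values of $r$. The NLO result follows from the exact matrix element, with a bound on the remainder. The NNLO result is derived by expansion by regions \cite{regions}, using published ingredients that we quote where they are needed. The calculation is analytic and has not been compared with a Monte Carlo program.

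\section{Power corrections at NNLO}

For the process $h_1+h_2\to\gamma\gamma+X$ we set $q_c=rM$ and write
\begin{equation}
d\sigma={\cal H}\otimes d\sigma_{LO}
+\left[d\sigma^{\gamma\gamma+{\rm jets}}-d\sigma^{CT}\right]_{q_T>q_c}+d\Delta(r).
\label{main}
\end{equation}
The first two terms are those of Ref.~\cite{CG}. The error $d\Delta$ is the exact cross section for $q_T<q_c$ minus its leading-power approximation.

We work at fixed $\Phi=(M^2,Y,\cos\theta)$, where $Y$ is the rapidity of the pair and $\theta\in(0,\pi)$ is the Collins--Soper angle. Photon cuts are applied to the Born momenta with the same $\Phi$. The difference from the true cuts is the recoil term \cite{recoil}, which is additive at order $r$. The Born photons have rapidities $Y\pm\eta$ and transverse momentum $p_T$, and we define
\begin{gather}
\cos\theta=\tanh\eta,\qquad x_{1,2}=\tfrac12(1\mp\cos\theta),\qquad p_T^2=x_1x_2M^2,\nonumber\\
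c_1=x_2+\frac1{x_2},\qquad c_2=x_1+\frac1{x_1},\qquad c=c_1+c_2=1+\frac1{x_1x_2}.
\end{gather}
With $\xi_\pm=Me^{\pm Y}/\sqrt s$, and $q$ running over quarks and antiquarks,
\begin{equation}
\frac{d\sigma_{LO}}{d\Phi}=\sum_qN_q\,(c-3)\,f_q(\xi_+)f_{\bar q}(\xi_-),\qquad
N_q=\frac{\pi\alpha^2e_q^4}{2N_cM^2s}.
\end{equation}

We use the isolation profile of Refs.~\cite{Cieri,N3LO}. The transverse energy within any distance $\rho\le R$ of a photon must be below $\epsilon_\gamma p_T^\gamma(1-\cos\rho)/(1-\cos R)$. A soft parton is then vetoed inside a disc of radius $\delta(k_T)$, where
\begin{equation}
\delta^2(k_T)=\delta^2\,\frac{k_T}{q_c},\qquad
\delta^2=\frac{2(1-\cos R)}{\epsilon_\gamma}\,\frac{q_c}{p_T}.
\end{equation}
The outer fixed cone of hybrid isolation does not act on soft partons and does not change our results. We abbreviate
\begin{equation}
L=\ln\frac{p_T}{q_c},\qquad \ell=1+\ln\frac{16}{\delta^2},\qquad
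t=\ln\frac{k_T}{q_c},\qquad \lambda=2-4\ln2 .
\end{equation}
Angular brackets denote the uniform average over $0<k_T<q_c$, so that $\langle t\rangle=-1$ and $\langle t^2\rangle=2$.

The coupling $a_s=\alpha_{\rm S}/4\pi$ and the $\overline{\rm MS}$ parton densities, which we assume smooth, are taken at $\mu=q_c$. We shall find that the linear term has the form
\begin{align}
\frac{d\Delta_{\rm lin}}{d\Phi}=\sum_qN_q\,a_s\Big\{&\frac{q_c}{p_T}
\Big[f_q(\xi_+)f_g(\xi_-)\big(Q^{(1)}+a_sQ^{(2)}\big)+(\xi_+\leftrightarrow\xi_-)\Big]\nonumber\\
&+\delta^2f_q(\xi_+)f_{\bar q}(\xi_-)\big(G^{(1)}+a_sG^{(2)}\big)\Big\}.
\label{form}
\end{align}

\paragraph{The NLO term.}
For $q(p_q)g(p_g)\to\gamma(p_1)\gamma(p_2)q(k)$, let $A_j=p_q\cdot p_j$ and $B_j=k\cdot p_j$ with $j=1,2,g$. Crossing the $e^+e^-\to3\gamma$ matrix element \cite{BK} gives
\begin{equation}
\frac{d\sigma}{d\Phi}=N_qa_s\int k_Tdk_T\int\frac{dy\,d\phi}{2\pi}\,
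\frac{M^2}{\hat s}f_qf_g\,W\,\Theta_{\rm iso},\qquad
W=p_q\!\cdot\!k\;\frac{\sum_jA_jB_j(A_j^2+B_j^2)}{\prod_jA_jB_j}.
\label{real}
\end{equation}
Here $y$ is the quark rapidity relative to $Y$, and $\phi$ is the Collins--Soper azimuth of photon 1, measured from $\mathbf k_T$. In units $M=1$, with $\kappa=k_T$, $m=\sqrt{1+\kappa^2}$ and $P_\pm=m+\kappa e^{\pm y}$, the momentum fractions are $\xi_\pm P_\pm$ and
\begin{gather}
2A_g=P_+P_-,\qquad 2p_q\!\cdot\!k=\kappa e^{-y}P_+,\qquad 2B_g=\kappa e^{y}P_-,\nonumber\\
4A_{1,2}=P_+\left[m\mp(\cos\theta+\kappa\sin\theta\cos\phi)\right],\label{kin}\\
2B_{1,2}=\kappa\left[m\cosh y+\kappa\mp\big(\sinh y\cos\theta+(m+\kappa\cosh y)\sin\theta\cos\phi\big)\right].\nonumber
\end{gather}
Let $u_{1,2}=y\mp\eta$ and $D_{1,2}=\cosh u_{1,2}\mp\cos\phi$, so that $D_1+D_2=2\cosh y\cosh\eta$. For $\kappa\to0$ at fixed $y$,
\begin{equation}
p_Tk_TW\to w=\frac{x_2e^{-2u_1}}{D_1}+\frac{x_1e^{-2u_2}}{D_2}
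+\frac{1}{x_1x_2(1+e^{2y})}\left(\frac1{D_1}+\frac1{D_2}\right).
\label{w}
\end{equation}
We write $\int w$ for the integral with measure $dy\,d\phi/2\pi$ outside the two vetoed discs. A finite part is understood: we cut at $|y|<y_m$ and drop terms of the form $e^{y_m}y_m^n$.

We first show that $Q^{(1)}=\langle\int w\rangle$. Fix $y_0>|\eta|+1$. For $y<-y_0$, use the variables $v=\kappa e^{-y}$ and $\beta=e^y$. By Eq.~(\ref{kin}), $\kappa^2Wf_qf_g/\hat s$ is $v$ times a smooth function that is invariant under $(\beta,\cos\phi)\to(-\beta,-\cos\phi)$. Its azimuthal average is therefore
\begin{equation}
vF(v,\beta^2)=vF(v,0)+v\left[F(0,\beta^2)-F(0,0)\right]+O(v^2\beta^2).
\label{taylor}
\end{equation}
The first term, integrated over all $y$, is the leading-power spectrum. Restricting it to $y<-y_0$ subtracts $\kappa e^{y_0}F(0,0)+O(\kappa^2)$. This subtraction and the second term together make up the finite-part integral of the soft limit. The remainder is $O(\kappa^2)$ over a rapidity range of length $O(\ln\kappa)$.

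The range $y>y_0$ is treated in the same way, and there $F(v,0)=0$. For $|y|<y_0$ we use coordinates centred on the actual photon directions, in which the only singularities are $1/\rho^2$. The soft limit and the small-disc approximation then cause errors $O(\kappa^2\ln\kappa)$ and $O(\kappa\delta^2)$. After integration over $d\kappa/\kappa$, the total error is $O(r^2\ln r)$.

It is useful to split $w$ according to the leg that emits the quark. Each of the three terms in Eq.~(\ref{w}) is the square of a helicity amplitude proportional to the spinor ratio $\langle p_qk\rangle/(\langle kp_i\rangle\langle kp_j\rangle)$. By the Schouten identity, this is a sum of two poles, which describe emission from legs $i$ and $j$. The squares of the poles are fixed by their residues. They are $x_2/D_1$ and $2x_2e^{-u_1}$ for the first term, similarly for the second, and $1/(x_2D_1)$ and $1/(x_1D_2)$ for the third. Sharing each interference equally, we get $w=w_1+w_2+w_g$ with
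\begin{gather}
w_{1,2}=\frac{1/x_{2,1}\pm x_{2,1}e^{-u_{1,2}}\cos\phi}{D_{1,2}}+\frac Z2,\qquad
Z=\frac{4\cosh\eta\,(\sinh\eta\cos\phi-\sinh y)}{D_1D_2},\nonumber\\
w_g=x_2e^{-u_1}\Big(1-\frac{\sinh u_1}{D_1}\Big)+x_1e^{-u_2}\Big(1-\frac{\sinh u_2}{D_2}\Big).
\end{gather}
The map $(y,\phi)\to(-y,\pi-\phi)$ exchanges $D_1$ and $D_2$ and reverses the sign of $Z$, so $Z$ drops out of every integral below. The azimuthal average of $1-\sinh u_i/D_i$ is $2\Theta(-u_i)$, which makes the integrals of $w_g$ elementary.

For the rest we use the complex beta integral in the variable $e^{-u+i\phi}$. With $D=\cosh u-\cos\phi$ and $\chi(x)=\Gamma(x)/\Gamma(1-x)$, it reads
\begin{equation}
\int\frac{du\,d\phi}{2\pi}\,e^{-pu}\frac{(2D)^\nu}{D}
=\chi(\nu)\,\chi\Big(\frac{1-\nu+p}2\Big)\chi\Big(\frac{1-\nu-p}2\Big),
\end{equation}
and continuation in $p$ gives the finite part. For $p=0$ it equals $16^\nu/\nu+O(\nu^2)$. Since $\cos\phi=\cosh u-D$ and $\chi(x+1)=-x^2\chi(x)$, inserting $e^{-u}\cos\phi$ multiplies this by $(1-\nu)/(1+\nu)$. The disc removes $\delta^{2\nu}(k_T)/\nu$. Expanding in $\nu$, and setting $\Lambda=\ell-1-t$ and $U=x_2\ln x_1+x_1\ln x_2$, we obtain
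\begin{gather}
\int w_{1,2}=c_{1,2}\Lambda-2x_{2,1},\qquad \int w_g=-2,\qquad
\int w_g\left(y-\tfrac12\ln x_1x_2\right)=2U-2,\nonumber\\
\sum_{i=1,2}\int w_i\ln2D_i=c\left[(2-\lambda)\Lambda-\tfrac12\Lambda^2\right]+2\lambda-2 .
\label{ints}
\end{gather}

In the $q\bar q$ channel, the azimuthal average of $k_T^2$ times the integrand is smooth in $\kappa e^{y}$ and $\kappa e^{-y}$. The Taylor formula used in Eq.~(\ref{taylor}) then gives the leading power up to $O(\kappa^2)$. The only linear term comes from removing two discs from the eikonal distribution $8a_sC_F(dk_T/k_T)\,dy\,d\phi/2\pi$, as in Ref.~\cite{ET}. Hence, with a remainder $O(r^2\ln r)$ in $d\Delta$,
\begin{equation}
Q^{(1)}=c\,\ell-4,\qquad G^{(1)}=-8C_F(c-3).
\label{nlo}
\end{equation}

\paragraph{Regions at NNLO.}
A real parton with $k_T\sim q_c$ can be collinear to a beam, soft at wide angle, or soft and at a distance of order $\delta$ from a photon. Loop momenta can also be hard, or hard-collinear with virtuality $k\cdot p_j$. Real partons with $k_T\gg q_c$ are treated at the end of this section. We regulate rapidity divergences by a power of a light-cone component.

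Suppose that the veto does not act and that no soft quark is emitted from a photon leg. The photons then enter only through the Taylor expansion of a hard amplitude. A term of first order in $r$ is either odd under a rotation of the radiation by $\pi$ about the beam, or its soft part scales as $e^{\pm y}$ under longitudinal boosts. The first kind vanishes on azimuthal integration. The second has a scaleless rapidity integral, as Eq.~(\ref{taylor}) illustrates.

A soft quark and a vetoed gluon each cost one power of $r$. We therefore need only the $O(a_s)$ corrections to the two NLO mechanisms. We treat $L$ and $\ell$ as independent, and compute first the $L$ dependence of $Q^{(2)}$ and then $\partial Q^{(2)}/\partial\ell$. Together they fix $Q^{(2)}$ up to a constant.

\paragraph{Dependence on $L$.}
Soft loops and soft real emission do not involve the scale $p_T$. At $\mu=q_c$, all dependence on $L$ thus comes from hard loops, hard-collinear loops and the rapidity range of the real gluon.

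Hard loops multiply the pole of leg $j$ by the one-loop correction to the underlying process, which is $qg\to\gamma q$ for $j=1,2$ and $q\bar q\to\gamma\gamma$ for $j=g$. After $\overline{\rm MS}$ subtraction of the infrared poles, the squared amplitudes of these processes receive factors $1+a_sH_j$, with \cite{poles,BS}
\begin{align}
H_i&=-4(C_A+2C_F)L^2+(8X_i+12C_F)L+h_i,\qquad X_{1,2}=C_A\ln x_{1,2}+C_F\ln x_{2,1},\nonumber\\
H_g&=-8C_FL^2+(12+8\ln x_1x_2)\,C_FL+{\rm const}.
\label{hard}
\end{align}
Here $h_i$ is the coefficient of $a_s$ in the known $qg\to\gamma q$ hard function \cite{BS}, normalized to one at tree level, at $\mu=p_T$ and with the final quark along photon $i$.

Hard-collinear loops give the radiative jet function \cite{jet},
\begin{equation}
J=1+a_sC\left[\ln^2\frac{-p^2-i0}{\mu^2}-1-\frac{\pi^2}6\right],\qquad |p^2|=2B_j,
\label{jetf}
\end{equation}
with $C=C_F$ for a photon leg and $C=C_F-C_A$ for the gluon leg. Imaginary parts multiply interferences that are odd in $\phi$, and they integrate to zero. Hard amplitudes that vanish at tree level, such as the $gg\to\gamma\gamma$ box, contain no $L$. Up to terms independent of $L$, the function $w_j$ is therefore multiplied by $1+a_sV_j$, where
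\begin{equation}
V_i=H_i+2C_F(L+t+\ln2D_i)^2,\qquad
V_g=H_g+2(C_F-C_A)\left(L+t+y-\tfrac12\ln x_1x_2\right)^2 .
\end{equation}

Radiation along the beams is described by transverse-momentum dependent (TMD) densities. In impact-parameter space, with $L_b=\ln(b^2\mu^2e^{2\gamma_E}/4)$, they are \cite{TMD}
\begin{equation}
f_i+a_s\Big[\gamma_iL_b-C_i\Big(L_b^2+2L_b\ln\frac{\zeta_i}{\mu^2}+\frac{\pi^2}6\Big)\Big]f_i
+a_s\sum_j({\cal C}_{ij}-2L_bP_{ij})\otimes f_j .
\label{tmd}
\end{equation}
Here $C_q=C_F$, $C_g=C_A$, $\gamma_q=3C_F$ and $\gamma_g=\beta_0=(11C_A-2N_f)/3$. The splitting functions are normalized by $df/d\ln\mu^2=2a_sP\otimes f$. The non-zero ${\cal C}_{ij}$ are ${\cal C}_{qq}=2C_F(1-z)$, ${\cal C}_{qg}=2z(1-z)$ and ${\cal C}_{gq}=2C_Fz$. The Collins--Soper scales $\zeta_i$ are proportional to $p_T^2$, so the $L$ dependence of the two beams is $-4a_s(C_F+C_A)LL_b$.

To return to momentum space, note that a distribution with cumulant $q_T^\omega$ has the transform $(2/b)^\omega\,\Gamma(1+\omega/2)/\Gamma(1-\omega/2)$. Differentiating with respect to $\omega$ shows that, in the cumulant at $q_T=\mu$,
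\begin{equation}
L_b\to\lambda(\omega)=2\gamma_E+\psi(1+\tfrac\omega2)+\psi(1-\tfrac\omega2),\qquad
L_b^2\to\lambda(\omega)^2-2\lambda'(\omega).
\label{mellin}
\end{equation}
We have $\lambda(1)=\lambda$ and $\lambda'(1)=-2$. The NLO cumulant is proportional to $q_T[c\ell-4-c\ln(q_T/q_c)]$. The $L$-dependent part of $Q^{(2)}$ is therefore that of
\[
\Big\langle\sum_j\int w_jV_j\Big\rangle-4(C_F+C_A)L\,\big[\lambda(c\ell-4)+2c\big].
\]
Inserting Eq.~(\ref{ints}), with $\langle\Lambda\rangle=\ell$, $\langle t\Lambda\rangle=-\ell-1$ and $\langle\Lambda^2\rangle=\ell^2+1$, we find
\begin{align}
Q^{(2)}-Q^{(2)}\big|_{L=0}={}&\big[12(C_A+2C_F)-(4C_A+6C_F)\,c\ell\big]L^2\nonumber\\
&+\big[E_0+(c_1E_1+c_2E_2)\,\ell-2C_Fc\,\ell^2\big]L,
\label{Ldep}
\end{align}
where
\begin{align}
E_i&=8X_i+16C_F-4\lambda(C_A+2C_F),\qquad i=1,2,\label{Es}\\
E_0&=16\lambda C_A+24(\lambda-2)C_F-(8C_A+14C_F)\,c-32C_F\ln x_1x_2-24(C_A-C_F)U.\nonumber
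\end{align}

\paragraph{Dependence on $\ell$.}
A change of $\delta$ affects only partons collinear to a photon. These are described by the cone fragmentation function $I(z)$ of Becher, Favrod and Xu \cite{BFX}, which is convolved with the $\overline{\rm MS}$ cross section for a photon and a parton. We need it for $k_T=(1-z)p_T\sim q_c$, so that $\ln(1-z)=t-L$. In this limit their lowest-order quark function is $(\alpha e_q^2/2\pi)I_0$, with
\begin{equation}
I_0=\ln\frac{\mu^2}{k_T^2\,\delta^2(k_T)}-1=\ell-4+\lambda-3t .
\end{equation}
Gluon fragmentation needs two soft quarks and is suppressed by a further power of $1-z$.

By boost invariance along the photon direction, rescaling all angles in $I$ is equivalent to rescaling $\mu$. At our order $\partial I/\partial\ell$ therefore equals $dI/d\ln\mu^2$, which is given by the inhomogeneous DGLAP equation. For $z\to1$, the two-loop timelike $q\to\gamma$ kernel \cite{GG}, in units of $(\alpha e_q^2/2\pi)(\alpha_{\rm S}/2\pi)$, tends to
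\[
P^{(1)}=C_F\left[\ln^2(1-z)+2\ln(1-z)+4-\tfrac43\pi^2\right].
\]
In the same limit $P_{qq}\otimes I_0=C_F\{[2\ln(1-z)+\frac32]I_0+\pi^2\}$. Thus $\partial I/\partial\ell$ is flat in $k_T$ at lowest order, and its average has the relative correction $a_sK^F$, with
\begin{equation}
K^F=2\big\langle P^{(1)}+P_{qq}\otimes I_0\big\rangle
=C_F\left[2L^2-(4L+1)(\ell-1+\lambda)-4-\tfrac23\pi^2\right].
\end{equation}

It remains to convolve the flat spectrum with the NLO correction to $qg\to\gamma q$ at small transverse imbalance. Take the quark along photon 1. The virtual correction is $H_1$. A soft gluon with transverse momentum $l_T$, at rapidity $u$ and azimuth $\phi$ relative to that quark, has the eikonal factor
\begin{equation}
\frac1{l_T^2}\Big[2C_A+\frac{C_Ae^{-u}+(2C_F-C_A)e^u}{D}\Big]\;\to\;
\frac1{l_T^2}\Big[4C_F\Theta(u)+4C_A\Theta(-u)+\frac{2C_F\cos\phi}{D}\Big].
\label{eik}
\end{equation}
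The two forms differ by a function that is odd in $u$ and decays at large $|u|$. It does not contribute, because $q_T$ is independent of $u$.

The step functions combine with the beam-collinear radiation into the densities (\ref{tmd}), separated at rapidity $\eta$. This sets $\zeta_q=p_T^2/x_2^2$ and $\zeta_g=p_T^2/x_1^2$.\footnote{Linearly polarized gluons do not contribute. Reversing only the gluon helicity in a non-zero $qg\to\gamma q$ tree amplitude gives zero.} Eq.~(\ref{mellin}) at $\omega=1$ then gives, for either photon,
\begin{gather}
K^B_i=\Pi-(C_F+C_A)\Big(\lambda^2+4+\frac{\pi^2}6+4\lambda L\Big)+\lambda(4X_i+3C_F+\beta_0),\nonumber\\
\Pi=\sum_j\left[\frac{({\cal C}_{qj}-2\lambda P_{qj})\otimes f_j}{f_q}(\xi_+)
+\frac{({\cal C}_{gj}-2\lambda P_{gj})\otimes f_j}{f_g}(\xi_-)\right].
\end{gather}

We integrate the last term of Eq.~(\ref{eik}) in $4-2\epsilon$ dimensions. Using $\int du/D=2(\pi-\phi)/\sin\phi$, its contribution in units of $a_s$ is
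\begin{equation}
\frac{8C_F\sqrt\pi\,e^{\gamma_E\epsilon}}{\Gamma(\frac12-\epsilon)}
\int_0^\pi d\phi\,\Big(1-\frac\phi\pi\Big)\cot\phi\,(\sin\phi)^{-2\epsilon}\,T(\phi),
\end{equation}
where, with momenta in units of $q_c$,
\[
T(\phi)=\int_0^\infty\!\frac{dl}{l^{1+2\epsilon}}\int_0^\infty\! dk\,\Theta(1-k^2-l^2-2kl\cos\phi)
=-\frac1{2\epsilon(1-2\epsilon)}-2\ln\cos\frac\phi2+O(\epsilon).
\]
The first term of $T$ is exactly $T(0)$, and it contributes $2C_Fe^{\gamma_E\epsilon}/[\epsilon^2(1-2\epsilon)\Gamma(1-\epsilon)]$. In the second we put $\phi=\pi-2\tau$ and integrate by parts, which gives
\[
\frac{8C_F}\pi\int_0^{\pi/2}d\tau\left[{\rm Li}_2(\cos^2\tau)-2\ln^2\sin\tau\right]=-16C_F\ln^22 .
\]
The $\overline{\rm MS}$ finite part of the sum is $K^S=C_F(4+4\lambda-\lambda^2-\pi^2/6)$. Adding $H_i+K^F+K_i^B+K^S$, we obtain
\begin{gather}
\frac{\partial Q^{(2)}}{\partial\ell}=\sum_{i=1,2}c_i\left[-(4C_A+6C_F)L^2-C_F(4L+1)\ell+E_iL+K_i\right],
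\label{ldep}\\
K_i=h_i+\Pi+\lambda(4X_i+\beta_0)-C_A\Big(\lambda^2+4+\frac{\pi^2}6\Big)-C_F\big(2\lambda^2-6\lambda+3+\pi^2\big).
\label{Ks}
\end{gather}

Two checks are available. First, Eqs.~(\ref{Ldep}) and (\ref{ldep}) both determine the terms $L^2\ell$, $L\ell^2$ and $L\ell$. They agree, although one uses the jet function (\ref{jetf}) and the other the two-loop splitting kernel. Second, the $L/\epsilon$ poles of the unsubtracted hard and jet factors have the coefficient $4(C_A+2C_F)-4C_F$ for a photon leg and $8C_F-4(C_F-C_A)$ for the gluon leg. Both cancel the real-emission pole $-4(C_F+C_A)L/\epsilon$.

\paragraph{The gluon veto.}
The vetoed area $\pi\delta^2(k_T)$ is proportional to $k_T$. For well-separated partons the veto therefore measures the flow of transverse energy in the photon directions, which is infrared safe and involves no angular scale. For two nearby partons the vetoed area is not additive. The difference vanishes when they are collinear, when either is soft, and when their distance is much larger than $\delta$, so it gives no logarithm. All logarithms come from the hard factor and from Eq.~(\ref{tmd}):
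\begin{equation}
G^{(2)}=G^{(1)}\,(H_g-8\lambda C_FL)+{\rm const}.
\label{G2}
\end{equation}

\paragraph{Two balancing partons.}
Two partons with $k_T\gg q_c$ contribute if their transverse momenta cancel. Where their density is smooth across the disc $q_T<q_c$, the contribution is proportional to $q_c^2$ and brings in no new scale. Smoothness fails only when they lie next to opposite photons with $k_T\delta(k_T)\lesssim q_c$, that is, for
\[
k_T\lesssim k_*=q_c\,\delta^{-2/3}.
\]
Soft quarks and vetoed gluons both have a flat spectrum $dk_T/p_T$, and the two values of $k_T$ must agree within $q_c$. This region is therefore of order $q_ck_*/p_T^2\propto r^{5/3}$.

When both partons are quarks or antiquarks, each is distributed as $(\alpha e^2/2\pi)(dk_T/p_T)\,d^2l/(\pi l^2)$. Here $e$ is its charge, and $l>k_T\delta(k_T)$ is its momentum transverse to the photon. The Fourier transform in $l$ is $2j(bk_T\delta(k_T))$, where $j(x)=\int_x^\infty J_0(x')\,dx'/x'$ and $J_n$ are Bessel functions. Let $q_\perp$ be the total momentum out of the scattering plane. Integrating over the difference of the two $k_T$ gives
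\[
2\sqrt{q_c^2-q_\perp^2}\;\Theta(q_c-|q_\perp|)=2q_c\int_0^\infty\frac{db}b\,J_1(q_cb)\cos(bq_\perp).
\]
Since $k_T\delta(k_T)=q_c(k_T/k_*)^{3/2}$, the remaining integrals over $k_T$ and $b$ factorize, and
\begin{equation}
d\Delta_{5/3}=\sum_{i,i'}d\sigma^{LO}_{ii'}\,\frac{\alpha^2e_i^2e_{i'}^2}{4\pi^2}\,
\frac{q_ck_*}{p_T^2}\;\frac{2^{7/3}\,\Gamma(\frac16)}{3\,\Gamma(\frac{11}6)}\int_0^\infty dx\,x^{-1/3}j(x)^2 .
\label{frac}
\end{equation}
Here $d\sigma^{LO}_{ii'}$ is the QCD $2\to2$ cross section for producing the quarks or antiquarks $i,i'$. The integral converges and is positive. The $gg$ and $qq'$ channels have no final-state gluon at NNLO, so in them Eq.~(\ref{frac}) is the whole $r^{5/3}$ term and cannot cancel.

\section{Quantitative results}

Collecting Eqs.~(\ref{nlo}), (\ref{Ldep}), (\ref{ldep}) and (\ref{G2}), the linear power correction through NNLO is Eq.~(\ref{form}) with
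\begin{align}
Q^{(1)}={}&c\,\ell-4,\nonumber\\
Q^{(2)}={}&-(4C_A+6C_F)\,c\,\ell L^2-C_F\,c\,\ell^2\left(2L+\tfrac12\right)+12(C_A+2C_F)L^2\nonumber\\
&+\ell\sum_{i=1,2}c_i\,(E_iL+K_i)+E_0L+Q_0,\nonumber\\
G^{(1)}={}&-8C_F(c-3),\nonumber\\
G^{(2)}={}&32C_F^2(c-3)\left[2L^2-(3-2\lambda+2\ln x_1x_2)L\right]+G_0 .
\label{result}
\end{align}
The coefficients $E_i$, $E_0$ and $K_i$ are given in Eqs.~(\ref{Es}) and (\ref{Ks}). The terms $Q_0$ and $G_0$ do not depend on $r$, and we have not computed them.

In a fixed-order calculation one substitutes
\[
a_s(q_c)=a_s(\mu_R)\Big[1+\beta_0a_s\ln\frac{\mu_R^2}{q_c^2}\Big],\qquad
f(q_c)=f(\mu_F)-2a_s\ln\frac{\mu_F^2}{q_c^2}\,P\otimes f ,
\]
and truncates at $a_s^2$, so nothing has to be evaluated at a low scale. This substitution and $\Pi$ supply the logarithms of the remaining channels. For example, the $gg$ and $qq'$ channels start at $r\ln^2r$.

Let $\tilde\sigma(r)$ be the NNLO cross section computed with cutoff $r$, plus the recoil term, plus Eq.~(\ref{form}) with $Q_0=G_0=0$. Its only linear error is a constant times $r$. Therefore
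\begin{equation}
\sigma_{NNLO}=2\,\tilde\sigma(r)-\tilde\sigma(2r)+O(r^{5/3}),
\label{improved}
\end{equation}
whereas the uncorrected method has an error $O(r\ln^3r)$. Both cutoffs can be applied to the same event sample, and the added isolation terms need only a Born-level integration. Eq.~(\ref{frac}) shows that the exponent $5/3$ is sharp. An extrapolation that uses only integer powers of $r$ and logarithms thus misses a term larger than $r^2$.

The subleading logarithms matter at realistic cutoffs. The parameters $\epsilon_\gamma=0.5$, $R=0.4$ of Ref.~\cite{Cieri} give $\ell\simeq L+4.9$. The inner cone of Ref.~\cite{N3LO}, with $\epsilon_\gamma=0.15$ and $R=0.1$, gives $\ell\simeq L+6.5$. At the cutoff used there and $\theta=\pi/2$, we have $L\simeq7.35$ and $Q^{(1)}\simeq65$, while the leading logarithm $cL$ is only $37$.

The step to N$^3$LO needs an assumption that we have not proved. The double logarithms of Eq.~(\ref{ldep}) can be written as
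\[
-(C_A+2C_F)(2L)^2+2C_F(L-\ell)^2-2C_F\ell^2 ,
\]
and the three terms belong to the scales $p_T^2$, $p_Tq_c\delta^2$ and $q_c^2\delta^2$. Assume that the factorization used above holds to all orders, with each factor evolving through its cusp anomalous dimension, as for soft-quark effects in thrust \cite{softquark}. One-loop running then turns each term $Ca_sX^2$ into $\exp(Ca_sX^2-\frac13C\beta_0a_s^2X^3)$. The constant $-4$ in $Q^{(1)}$ is an interference between photon and gluon legs, so it takes the mean of their exponents. For the two highest powers of logarithms at each order, the series $Q=Q^{(1)}+a_sQ^{(2)}+\dots$ becomes
\begin{align}
Q\simeq{}&\sum_{i=1,2}c_i\int_0^\ell d\ell'\exp\Big\{a_s\big[E_iL-(4C_A+6C_F)L^2-C_F(4L+1)\ell'\big]\nonumber\\
&\qquad+\tfrac13\beta_0a_s^2\big[8(C_A+2C_F)L^3-2C_F(L-\ell')^3-2C_F\ell'^3\big]\Big\}
-4e^{-3a_s(C_A+2C_F)L^2}.
\end{align}
To the same accuracy in $d\Delta$, $G\simeq G^{(1)}e^{-8a_sC_FL^2}$. These expressions predict the $r\ln^5r$ and $r\ln^4r$ terms at N$^3$LO.

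At the kinematic point considered above, with $a_s=0.009$, the terms of highest degree in $L$ and $\ell$ at NLO, NNLO and N$^3$LO are roughly in the ratio $1:-12:75$. This suggests that the cutoff error may grow by more than the factor of two allowed for in Ref.~\cite{N3LO}. Settling that question requires the lower logarithms and a convolution with parton densities. The NNLO results, Eqs.~(\ref{result}) and (\ref{improved}), do not depend on the all-order assumption and can be added directly to existing $q_T$-subtraction programs.

\end{document}
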